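\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqr}{\mathbb{F}_{q^r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pl}{\mathfrak{p}}
\newcommand{\ql}{\mathfrak{q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of the Tsfasman--Vl\u{a}du\c{t}--Zink bound\\ in the sum-rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
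\maketitle

\begin{abstract}
Linearized Algebraic Geometry codes are sum-rank metric codes built from Ore polynomials over a function field. Beelen, Berardini, Gruica and Montanucci showed that these codes reach the Tsfasman--Vl\u{a}du\c{t}--Zink bound over $\Fq$ when $q$ is a square, and its known analogue for all other non-prime $q$. Their proofs analyze the ramification in two particular towers. We give one short argument that covers both cases and works for an arbitrary family of function fields. It yields every rate $R$ and relative distance $\delta$ with $R+\delta<1-1/A(q)$, where $A(q)$ is Ihara's constant.
\end{abstract}

\section{Introduction}

A function field of genus $g$ gives Hamming metric codes whose Singleton defect is at most $g$ and whose length is about its number of rational places. No other information on the field is needed, so the bound of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ} follows as soon as one has fields with many rational places. We show that the same is true for the sum-rank metric, which arises in multi-shot network coding \cite{NU}. We work with square blocks of size $r\ge1$.

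\begin{definition}
The \emph{sum-rank weight} of $(\varphi_1,\dots,\varphi_s)\in\End_{\Fq}(\Fqr)^s$ is $\sum_\ell\rk\varphi_\ell$. An \emph{$\Fqr$-linear sum-rank metric code} is an $\Fqr$-subspace $\cC$ of $\End_{\Fq}(\Fqr)^s$. It has length $n_r=rs$ and dimension $k_r=\dim_{\Fqr}\cC$, and its minimum distance $d$ is the least weight of a nonzero codeword. Its \emph{rate} is $k_r/n_r$ and its \emph{relative minimum distance} is $d/n_r$.
\end{definition}

The Singleton bound $d+k_r\le n_r+1$ is attained by the linearized Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP}, for which $s\le q-1$. To obtain longer codes, Berardini and Caruso \cite{BC} introduced linearized Algebraic Geometry (LAG) codes, building on an idea of Morandi and Sethuraman \cite{MS}. Duality and decoding for LAG codes are treated in \cite{BCD}. Other recent constructions use concatenation \cite{LCLC} or Drinfeld modules \cite{GMP}.

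The asymptotic bound of \cite{BC} was improved by Beelen, Berardini, Gruica and Montanucci. For $q=p^n$ with $p$ prime and $n\ge2$, put
\begin{equation}\label{eq:H}
H(q)=2\left(\frac1{p^{\lfloor n/2\rfloor}-1}+\frac1{p^{\lceil n/2\rceil}-1}\right)^{-1},
\end{equation}
which equals $\sqrt q-1$ when $n$ is even. Their main result \cite[Thms.~VI.7 and VI.8]{BBGM} is that, for every $r$, LAG codes asymptotically achieve all $R,\delta$ with $R+\delta<1-1/H(q)$. The proof starts from the general estimates of \cite{BC}, which contain an error term coming from the zeros and poles of an auxiliary function $x$. For even $n$, this term is controlled through the genus formula and the weak ramification of a Garcia--Stichtenoth tower. For odd $n$, the proof uses bounds on the different exponents in the tower of \cite{BBGS}, together with a rational place constructed by means of Abhyankar's lemma. For a general family of function fields, a weaker bound is obtained \cite[Thm.~VI.4]{BBGM}.

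Here we choose $x$ and the divisor of the code so that, apart from two rational places, the zeros and poles of $x$ cost nothing. This can be done in every function field. Thus the proof needs no towers, no ramification theory and no case distinction. It also uses no result of \cite{BC} or \cite{BBGM}, because the parameters can be read off from one determinant.

Several ingredients are not ours. Bounding the weight by this determinant is the method of \cite{BC}, and Steps 2 and 4 in the proof of Theorem~\ref{thm:parameters} are direct proofs of special cases of results found there. Lemma~\ref{lem:x} is classical. Our choices were guided by the idea of using a maximal order in a division algebra with little ramification, which is familiar for codes over number fields \cite{VHLR,MaPa}, although orders do not appear in the proof. The new point is the divisor of Lemma~\ref{lem:G} and the cancellation that it produces.

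Section~\ref{sec:prelim} recalls the definition of LAG codes. In Section~\ref{sec:parameters} we construct codes with Singleton defect at most $rg$ from any function field of genus $g$ with at least three rational places (Theorem~\ref{thm:parameters}). In Section~\ref{sec:asymptotic} we deduce the bound $1-1/A(q)$ (Theorem~\ref{thm:main}) and hence the main result of \cite{BBGM} (Corollary~\ref{cor:BBGM}). Section~\ref{sec:conclusion} closes with a question on explicitness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constant field extensions}

Let $K$ be a function field of genus $g$ with full constant field $\Fq$, and let $N_1(K)$ be its number of rational places. Put $L=\Fqr K$. We use the Riemann--Roch theorem, weak approximation, the finiteness of the class number, and the following facts \cite[Thm.~3.6.3 and Lem.~5.1.9]{Sti}. The field $L$ has genus $g$ and full constant field $\Fqr$. The extension $L/K$ is unramified and cyclic of degree $r$, with a generator $\Phi$ that acts on $\Fqr$ as the $q$-th power map. A place $\pl$ of $K$ has $\gcd(r,\deg\pl)$ places above it, and $\Phi$ permutes them cyclically.

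Degrees of divisors of $L$ and dimensions of their Riemann--Roch spaces $\cL(\cdot)$ are taken over $\Fqr$. We regard divisors of $K$ as $\Phi$-invariant divisors of $L$, which preserves degrees. In particular, the unique place above a rational place $\pl$ is again called $\pl$. Its residue field is $\Fqr$, and $\Phi(h)(\pl)=h(\pl)^q$ whenever $h\in L$ is regular at $\pl$.

A \emph{$\Q$-divisor} is a divisor with rational coefficients. Its floor is taken coefficientwise. For $a\in\Q$ we write $\{a\}=a-\lfloor a\rfloor$.

\subsection{Linearized AG codes}\label{subsec:LAG}

We recall the definition from \cite{BC} in the case that we need. For $x\in K^*$, let
\[
D_{L,x}=\bigoplus_{i=0}^{r-1}L\,T^i,\qquad\text{with } Th=\Phi(h)T \text{ for } h\in L \text{ and } T^r=x.
\]
For a place $\pl$ of $K$, let $b_\pl$ be the denominator of $\nu_\pl(x)/r$ in lowest terms. A LAG code is specified by:
\begin{enumerate}[label=(\roman*)]
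\item a function $x\in K^*$ such that $D_{L,x}$ has no zero divisors;
\item a $\Q$-divisor $E$ of $L$ whose coefficients above each place $\pl$ of $K$ lie in $\frac1{b_\pl}\Z$;
\item distinct rational places $\pl_1,\dots,\pl_s$ of $K$ outside the supports of $E$ and $(x)$.
\end{enumerate}
In an unramified extension of local fields every unit is the norm of a unit \cite[Ch.~V, \S2]{Serre}. So $x$ is the norm of a unit in the completion of $L$ at $\pl_\ell$. This is hypothesis (H2) of \cite{BC}, while (i) is hypothesis (H1). Let $\gamma_\ell\in\Fqr^*$ be the residue of that unit, and define $\tau_\ell\in\End_{\Fq}(\Fqr)$ by $\tau_\ell(\beta)=\gamma_\ell\beta^q$. Then $\tau_\ell^r$ is multiplication by $N_{\Fqr/\Fq}(\gamma_\ell)=x(\pl_\ell)$. Set
\[
E_i=\Big\lfloor E+\frac ir\,(x)\Big\rfloor\quad(0\le i<r),\qquad
\Lambda_{L,x}(E)=\bigoplus_{i=0}^{r-1}\cL(E_i)\,T^i .
\]
The LAG code $\cC(x;E;\pl_1,\dots,\pl_s)$ is the image of the $\Fqr$-linear map
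\[
\alpha:\Lambda_{L,x}(E)\longrightarrow\End_{\Fq}(\Fqr)^s,\qquad
\sum_i f_iT^i\longmapsto\Big(\sum_i f_i(\pl_\ell)\,\tau_\ell^i\Big)_{1\le\ell\le s}.
\]

\section{Linearized AG codes from arbitrary function fields}\label{sec:parameters}

In this section $s=N_1(K)-2\ge1$, and the rational places of $K$ are $\pl_0,\pl_\infty,\pl_1,\dots,\pl_s$.

\subsection{Two lemmas towards the construction}

The first lemma provides $x$. It expresses the classical fact that a divisor class of degree zero is a norm from $L$, which also follows from Lang's theorem \cite{Lang}. We include an elementary proof, modelled on the usual proof of F.~K.~Schmidt's theorem \cite[Sec.~5.1]{Sti}.

\begin{lemma}\label{lem:x}
There is $x\in K^*$ with $(x)=\pl_0-\pl_\infty+Z$, where $Z=\sum z_\pl\,\pl$ has no rational place in its support and $r\mid z_\pl\deg\pl$ for every place $\pl$ of $K$.
\end{lemma}

\begin{proof}
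Put $r_\pl=r/\gcd(r,\deg\pl)$, so that the divisibility condition reads $r_\pl\mid z_\pl$. Let $\cN\subseteq\Div(K)$ be the subgroup generated by the principal divisors and all the divisors $r_\pl\,\pl$. It has finite index, because the class number is finite and $r\pl_0\in\cN$.

Suppose that $\pl_0-\pl_\infty\notin\cN$. Choose a complex character $\chi$ of $\Div(K)/\cN$ with $\chi(\pl_0-\pl_\infty)\ne1$, and consider the formal power series
\[
\Theta(t)=\sum_{A\ge0}\chi(A)\,t^{\deg A}=\prod_\pl\big(1-\chi(\pl)\,t^{\deg\pl}\big)^{-1}.
\]
For $n\ge2g$, each divisor class of degree $n$ contains exactly $(q^{n+1-g}-1)/(q-1)$ effective divisors. The sum of $\chi$ over these classes is zero, since translation by $\pl_0-\pl_\infty$ permutes them. Hence $\Theta$ is a polynomial. On the other hand, as $\zeta$ runs over the $r$-th roots of unity, $\zeta^{\deg\pl}$ runs $r/r_\pl$ times over the $r_\pl$-th roots of unity. Since $\chi(\pl)^{r_\pl}=1$, we get
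\[
\prod_{\zeta^r=1}\Theta(\zeta t)=\prod_\pl\big(1-t^{r_\pl\deg\pl}\big)^{-r/r_\pl}.
\]
Each factor on the right has constant term $1$ and nonnegative coefficients, infinitely many of which are positive. So the product is not a polynomial, a contradiction.

Thus $(x)=\pl_0-\pl_\infty+Z$ for some $x$ and $Z$ with $r_\pl\mid z_\pl$ for all $\pl$. At a rational place, $r_\pl=r$. By weak approximation there is $y\in K^*$ with $\nu_\pl(y)=z_\pl/r$ at every rational place. Replace $x$ by $x/y^r$ and $Z$ by $Z-r\,(y)$.
\end{proof}

We fix such $x$ and $Z$, and note that $\deg Z=0$. The second lemma lets us round the divisors $\frac irZ$ without lowering their degree.

\begin{lemma}\label{lem:G}
There is a $\Q$-divisor $G$ of $L$, supported above the support of $Z$ and with coefficients in $\frac1{b_\pl}\Z$ above each $\pl$, such that
\[
\Big\lfloor G+\frac irZ\Big\rfloor=G+\frac irZ-\Phi^iG\qquad\text{for all } i\in\Z.
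\]
\end{lemma}

\begin{proof}
For each $\pl$ in the support of $Z$, choose a place $\ql$ above $\pl$ and give $\Phi^j\ql$ the coefficient $\{-jz_\pl/r\}\in\frac1{b_\pl}\Z$. This is well defined, because the orbit of $\ql$ has length $\gcd(r,\deg\pl)$ and $r$ divides $z_\pl\gcd(r,\deg\pl)$. The coefficient of $G+\frac irZ$ at $\Phi^j\ql$ has fractional part $\{(i-j)z_\pl/r\}$. This is the coefficient of $G$ at $\Phi^{j-i}\ql$, that is, the coefficient of $\Phi^iG$ at $\Phi^j\ql$.
\end{proof}

\subsection{The codes and their parameters}

\begin{construction}\label{constr}
For an integer $m$ with $0\le m<rs$, take
\begin{enumerate}[label=(\roman*)]
\item the function $x$ of Lemma~\ref{lem:x};
\item the divisor $E=G+\frac mr\pl_\infty$, with $G$ as in Lemma~\ref{lem:G};
\item the evaluation places $\pl_1,\dots,\pl_s$.
\end{enumerate}
Requirements (ii) and (iii) of Section~\ref{subsec:LAG} hold by the two lemmas and because $b_{\pl_\infty}=r$. Requirement (i) is verified in Step 2 below.
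\end{construction}

\begin{theorem}\label{thm:parameters}
Construction~\ref{constr} defines an $\Fqr$-linear LAG code with
\[
n_r=r\,(N_1(K)-2),\qquad k_r\ge m+1-rg,\qquad d\ge n_r-m .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the dimension of $\Lambda_{L,x}(E)$.} We have $E+\frac ir(x)=\big(G+\frac irZ\big)+\frac ir\pl_0+\frac{m-i}r\pl_\infty$, and the three summands have disjoint supports. For $0\le i<r$, Lemma~\ref{lem:G} therefore gives
\begin{equation}\label{eq:Ei}
E_i=G-\Phi^iG+\frac irZ+\Big\lfloor\frac{m-i}r\Big\rfloor\pl_\infty
\ \le\ G-\Phi^iG+\frac ir\,(x)+\frac mr\,\pl_\infty .
\end{equation}
In particular $\deg E_i=\lfloor(m-i)/r\rfloor$. These $r$ degrees add up to $m+1-r$, so by Riemann's inequality
\[
\dim_{\Fqr}\Lambda_{L,x}(E)\ge\sum_{i=0}^{r-1}(\deg E_i+1-g)=m+1-rg .
\]

\emph{Step 2: a nonzero determinant.} Let $f=\sum_if_iT^i$ be any nonzero element of $D_{L,x}$. Define the matrix $M=(M_{jk})_{0\le j,k<r}$ over $L$ by $T^jf=\sum_kM_{jk}T^k$. Explicitly,
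\begin{equation}\label{eq:M}
M_{jk}=x^{(i+j-k)/r}\,\Phi^j(f_i),\qquad\text{where } i=(k-j)\bmod r .
\end{equation}
Put $w_i=\nu_{\pl_0}(f_i)+i/r$. The finite $w_i$ are distinct modulo $\Z$, so their minimum is attained at a single index $i_0$. Since $\nu_{\pl_0}(x)=1$ and $\Phi$ fixes $\pl_0$, we have $\nu_{\pl_0}(M_{jk})=w_i+(j-k)/r$. Hence, for a permutation $\sigma$, the term $\prod_jM_{j,\sigma(j)}$ of $\det M$ has valuation $\sum_jw_{(\sigma(j)-j)\bmod r}$ at $\pl_0$. This is smallest for exactly one permutation, namely $j\mapsto(j+i_0)\bmod r$. Therefore $\det M\ne0$. As $M$ is the matrix of right multiplication by $f$, the algebra $D_{L,x}$ has no zero divisors.

\emph{Step 3: the poles of $\det M$.} From now on let $0\ne f\in\Lambda_{L,x}(E)$. With $i$ as in \eqref{eq:M}, we have $\Phi^{i+j}=\Phi^k$. By \eqref{eq:Ei}, every nonzero entry of $M$ satisfies
\begin{equation}\label{eq:entry}
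(M_{jk})\ \ge\ \frac{i+j-k}r\,(x)-\Phi^jE_i\ \ge\ \Phi^kG-\Phi^jG+\frac{j-k}r\,(x)-\frac mr\,\pl_\infty .
\end{equation}
Take $k=\sigma(j)$ and sum over $j$. The terms in $G$ and $(x)$ cancel, and only $-m\pl_\infty$ remains. Thus $\det M\in\cL(m\pl_\infty)$. Being nonzero, $\det M$ has at most $m$ zeros, counted with multiplicity.

\emph{Step 4: the zeros of $\det M$.} Write $\alpha(f)=(\varphi_1,\dots,\varphi_s)$ and $\kappa_\ell=\dim_{\Fq}\ker\varphi_\ell$. By \eqref{eq:entry}, the entries of $M$ are regular at $\pl_\ell$. The relations $\tau_\ell\,c=c^q\,\tau_\ell$ for $c\in\Fqr$ and $\tau_\ell^r=x(\pl_\ell)$ give
\[
\tau_\ell^j\,\varphi_\ell=\sum_kM_{jk}(\pl_\ell)\,\tau_\ell^k\qquad(0\le j<r).
\]
So for $\beta\in\ker\varphi_\ell$, the column vector $(\tau_\ell^k(\beta))_{0\le k<r}$ lies in the kernel of $M(\pl_\ell)$. Its $k$-th entry is $\beta^{q^k}$ times a nonzero constant that does not depend on $\beta$. The Moore determinant of $\Fq$-independent elements is nonzero \cite[Lem.~3.51]{LN}, so an $\Fq$-basis of $\ker\varphi_\ell$ gives $\kappa_\ell$ such vectors that are independent over $\Fqr$. Complete them to the columns of a matrix $U\in\mathrm{GL}_r(\Fqr)$. Then $\kappa_\ell$ columns of $MU$ vanish at $\pl_\ell$, whence $\nu_{\pl_\ell}(\det M)\ge\kappa_\ell$.

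Steps 3 and 4 give $\sum_\ell\kappa_\ell\le m$, so $\alpha(f)$ has weight at least $rs-m>0$. This proves the bound on $d$. It also shows that $\alpha$ is injective, so the bound on $k_r$ follows from Step 1.
\end{proof}

\begin{remark}
For the same code, the general distance bound of \cite{BC} gives only $d\ge n_r-m-r\deg G$. The cancellation in Step 3 removes the last term. The resulting inequality $d+k_r\ge n_r+1-rg$ was obtained at the same length in \cite[Thm.~V.5]{BBGM}, under the assumption that $r$ is coprime to the order of $\pl_0-\pl_\infty$ in the class group.
\end{remark}

\section{Asymptotic results}\label{sec:asymptotic}

Ihara's constant is $A(q)=\limsup_{g\to\infty}N_q(g)/g$, where $N_q(g)$ is the largest value of $N_1(K)$ among the function fields of genus $g$ with full constant field $\Fq$. We can now argue exactly as in the Hamming metric.

\begin{theorem}\label{thm:main}
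Let $q$ be a prime power with $A(q)>1$, and let $r\ge1$. If $R,\delta\in(0,1)$ satisfy
\[
R+\delta<1-\frac1{A(q)},
\]
then there is a family of $\Fqr$-linear LAG codes with lengths tending to infinity, rate at least $R$ and relative minimum distance at least $\delta$.
\end{theorem}

\begin{proof}
Let $K$ run through a sequence of function fields with $g\to\infty$ and $N_1(K)/g\to A(q)$. Then $s=N_1(K)-2$ tends to infinity. Apply Theorem~\ref{thm:parameters} with $m=rs-\lceil\delta rs\rceil$. We obtain $d/n_r\ge\delta$ and
\[
\frac{k_r}{n_r}\ge\frac{m+1-rg}{rs}>1-\delta-\frac gs .
\]
The right-hand side tends to $1-\delta-1/A(q)>R$, so it suffices to discard finitely many fields.
\end{proof}

\begin{corollary}[{\cite[Thms.~VI.7 and VI.8]{BBGM}}]\label{cor:BBGM}
Let $r\ge1$ and $R,\delta\in(0,1)$. The conclusion of Theorem~\ref{thm:main} holds in each of the following cases:
\begin{enumerate}[label=(\roman*)]
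\item $q$ is a square and $R+\delta<1-1/(\sqrt q-1)$;
\item $q=p^n$ with $p$ prime and $n>1$ odd, and $R+\delta<1-1/H(q)$, with $H(q)$ as in \eqref{eq:H}.
\end{enumerate}
\end{corollary}

\begin{proof}
One has $A(q)\ge\sqrt q-1$ in the first case \cite{Ihara,TVZ} and $A(q)\ge H(q)$ in the second \cite{BBGS}. In both cases $0<R+\delta<1-1/A(q)$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
These two lower bounds on $A(q)$ are the ones already used in the Hamming case $r=1$, and nothing about the fields that attain them enters the proof. Theorem~\ref{thm:main} also applies to prime $q$. It improves the general bound $R+\delta<1-\frac{2r-1}{r}\cdot\frac{q}{(q-1)A(q)}$ of \cite[Thm.~VI.4]{BBGM}.
\end{remark}

\section{Conclusion and further directions}\label{sec:conclusion}

Every function field of genus $g$ with $N\ge3$ rational places carries LAG codes with $N-2$ blocks and Singleton defect at most $rg$. Any lower bound on $A(q)$ therefore passes to the sum-rank metric without loss, for every block size.

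The approach of \cite{BBGM} keeps one advantage: there $x$ is the first coordinate of the tower, whereas Lemma~\ref{lem:x} only shows that a suitable $x$ exists. The rest of Construction~\ref{constr} is explicit once the divisor of $x$ is known. It would be useful to have an efficient way of computing such a function in a given asymptotically good family.

\end{document}
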